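\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FY}{\mathcal{F}^{\mathcal{Y}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Adm}{\mathcal{P}_{\lambda}}
\newcommand{\Nul}{\mathcal{N}_{\lambda}}
\newcommand{\sing}{\operatorname{sing}_{\lambda}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title{Observability, Hidden Modes and Filter Stability without Continuity Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
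\maketitle

\begin{abstract}
McDonald and Y\"uksel proved that an observable hidden Markov model has a weakly stable filter if its measurement channel is continuous in total variation. For signals with an invariant probability measure, we allow arbitrary measurable kernels and replace this sufficient condition by necessary and sufficient ones. First, the filter forgets all absolutely continuous priors if and only if it forgets those which produce the stationary law of the measurements. In particular, observability alone implies stability. Second, the steady-state filter is stable on average if and only if there is no hidden mode, that is, no invisible finite-dimensional component which is rotated by the measurements. For positive Harris signals with a dominated channel, this test characterizes almost sure stability in total variation. For signals without an invariant measure, we show that observability and a locally bounded transition density give total variation stability for every channel. Counterexamples mark the limits of these results.
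\end{abstract}

\section{Introduction}

Linear systems theory makes three statements about observability and estimation. An observable system has a filter which forgets its initialization. In a general system, only the unobservable subspace can prevent this. Finally, the obstruction can be located by a test on the modes of the system \cite{Hautus}. McDonald and Y\"uksel \cite{MY} proved a non-linear stochastic version of the first statement under a continuity condition on the measurement channel. In this paper we prove versions of all three, for kernels that are only measurable.

Let $\X$ and $\Y$ be Polish spaces. A Partially Observed Markov Process (POMP) is given by a Borel transition kernel $T(dx'|x)$ on $\X$ and a Borel measurement channel $G(dy|x)$ from $\X$ to $\Y$. Under the measure $P^\mu$, the signal $\{X_n\}_{n\ge0}$ is a Markov chain with kernel $T$ and prior $X_0\sim\mu$. Given the signal, the measurements $Y_n\sim G(\cdot|X_n)$ are independent. We abbreviate $(Y_a,\dots,Y_b)$ to $Y_{[a,b]}$.

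\begin{definition}
The \emph{predictor} and the \emph{filter} are
\[
\pi^\mu_{n-}=P^\mu(X_n\in\cdot\,|Y_{[0,n-1]}),\qquad \pi^\mu_n=P^\mu(X_n\in\cdot\,|Y_{[0,n]}),
\]
with $\pi^\mu_{0-}=\mu$.
\end{definition}

Let $P^\mu_Y$ denote the law of $Y_{[0,\infty)}$. The stability problem asks whether $\pi_n^\nu$, computed from a wrong prior $\nu$, approaches $\pi_n^\mu$ when the data come from $P^\mu$. As in \cite{MY}, we consider priors with
\begin{equation}\label{AC}
P^\mu_Y\ll P^\nu_Y ,
\end{equation}
which holds in particular if $\mu\ll\nu$.

Section \ref{prelim} fixes the notation. Section \ref{main} states the results and then compares them with the literature. Section \ref{examples} contains examples and counterexamples, and Section \ref{proofs} contains the proofs.

\subsection{Notation and preliminaries}\label{prelim}

We write $P^x$ for $P^{\delta_x}$, and $\|\alpha\|_{TV}=\sup_{\|f\|_\infty\le1}|\alpha(f)|$. The sigma field generated by $Y_{[a,b]}$ is $\FY_{a,b}$, and the one generated by $(X_{[a,b]},Y_{[a,b]})$ is $\F_{a,b}$. A kernel is \emph{dominated} if all its values are absolutely continuous with respect to one $\sigma$-finite measure. We call the POMP dominated if at least one of $T$ and $G$ is. Domination is assumed only where it is stated.

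Let $\lambda$ be an invariant probability measure, $\lambda T=\lambda$. The symbols $P$ and $E$ without a superscript refer to the stationary process $\{X_n,Y_n\}_{n\in\mathbb Z}$ with $X_0\sim\lambda$. The shift $U$ acts on random variables by $U(f(X_k,Y_k))=f(X_{k+1},Y_{k+1})$, and it is unitary on $L^2(P)$. A random variable is \emph{local} if it depends on finitely many times. We put
\[
\G_n=\FY_{-\infty,n-1},\qquad \G_\infty=\FY_{-\infty,\infty},\qquad \eta=P(X_0\in\cdot\,|\G_0).
\]
Thus $\eta$ is the steady-state predictor. Let $\sing(\alpha)$ be the mass of the part of a measure $\alpha$ which is singular to $\lambda$.

\begin{definition}
Let $\Adm$ be the set of priors $\mu$ with $\inf_{k\ge0}E^\mu[\sing(\pi^\mu_{k-})]=0$. A pair $(\mu,\nu)$ is \emph{admissible} if $\mu,\nu\in\Adm$ and (\ref{AC}) holds.
\end{definition}

Every $\mu\ll\lambda$ belongs to $\Adm$. The class is usually much larger, as the next lemma shows. Its proof is in the Appendix.

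\begin{lemma}\label{admissible}
Let the POMP be dominated.
\begin{itemize}
\item[(i)] $E^\mu[\sing(\pi^\mu_{k-})]=\sing(\mu T^k)$ for all $\mu$ and $k$.
\item[(ii)] Suppose $\mu$ and $\nu$ are asymptotically mean stationary \cite{GK}, that is, $N^{-1}\sum_{k<N}\mu T^k(B)$ converges for every Borel set $B$, and likewise for $\nu$. Then $\mu,\nu\in\Adm$ for some invariant $\lambda$.
\item[(iii)] If $T$ is positive Harris recurrent, then $\Adm$ contains every prior.
\end{itemize}
\end{lemma}

\noindent\textbf{Criteria for stability.} For a bounded measurable $f$, put $\Err_n^{\mu,\nu}(f)=E^\mu|\pi_n^\mu(f)-\pi_n^\nu(f)|$.

\begin{definition}
\begin{itemize}
\item[(i)] The filters \emph{merge in expectation on $f$} if $\Err_n^{\mu,\nu}(f)\to0$. They \emph{merge weakly in expectation} if this holds for all $f\in C_b(\X)$. The same terms are used for predictors.
\item[(ii)] They \emph{merge on average on $f$} if $N^{-1}\sum_{n<N}\Err_n^{\mu,\nu}(f)\to0$.
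\item[(iii)] The \emph{steady-state filter is stable on average for $f$} if $N^{-1}\sum_{n<N}E[\Err_n^{\rho\eta,\eta}(f)]\to0$ for every $\rho=\rho(Y_{(-\infty,-1]},X_0)\ge0$ with $E[\rho|\G_0]=1$.
\end{itemize}
\end{definition}

In (iii) the filter has been running since the infinite past, and at time $0$ it is compared with an arbitrary absolutely continuous perturbation $\rho\eta$. The outer expectation is over the past measurements.

\section{Statement of the Main Results and Literature Review}\label{main}

\subsection{Observability and hidden modes}

A POMP is \emph{observable} in the sense of \cite{MY} if for all $f\in C_b(\X)$ and $\epsilon>0$ there are $N$ and a bounded measurable $g$ with
\begin{equation}\label{MYobs}
\sup_{x\in\X}\big|f(x)-E^x[g(Y_{[0,N]})]\big|<\epsilon .
\end{equation}
It is \emph{one step observable} if $N=0$ suffices. By \cite[Theorems II.7 and II.9]{MY}, observability and (\ref{AC}) make the predictors merge weakly, almost surely. If moreover $x\mapsto G(\cdot|x)$ is continuous in total variation, the filters merge weakly in expectation. We will need only the following weaker property.

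\begin{definition}
A POMP is \emph{$\lambda$-observable} if the approximation (\ref{MYobs}) is possible with the supremum replaced by the integral against $\lambda$. The set of priors \emph{indistinguishable from $\lambda$} is
\[
\Nul=\{\mu:\ \mu\le2\lambda,\ P^\mu_Y=P^\lambda_Y\}.
\]
\end{definition}

\begin{remark}\label{duality}
The functions $x\mapsto E^x[g(Y_{[0,N]})]$ form a linear subspace of $L^1(\lambda)$. Its annihilator consists of the $\psi\in L^\infty(\lambda)$ with
\begin{equation}\label{null}
E[\psi(X_0)|\FY_{0,\infty}]=0,
\end{equation}
and $\Nul$ consists of the measures $(1+\psi)\lambda$ with such a $\psi$ and $|\psi|\le1$. By the Hahn--Banach theorem, $\lambda$-observability is equivalent to $\Nul=\{\lambda\}$. It therefore follows from (\ref{MYobs}), and also from van Handel's condition \cite{vHobs} that $\mu\mapsto P^\mu_Y$ be injective.
\end{remark}

\begin{definition}\label{modeDef}
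A \emph{neutral mode} is a bounded random vector $W=W(Y_{(-\infty,-1]},X_0)$ in some $\mathbb R^d$ such that
\begin{equation}\label{mode}
UW=OW\qquad P\text{ a.s.}
\end{equation}
for an orthogonal matrix $O=O(Y_{(-\infty,0]})$. It is a \emph{hidden mode} if $P(W\ne0)>0$ and $E[W|\G_0]=0$.
\end{definition}

\begin{remark}\label{modeRem}
Iterating (\ref{mode}) gives $U^nW=R_nW$ with $R_n$ orthogonal and $\G_n$-measurable. Hence $E[W|\G_n]=R_n^{\top}U^nE[W|\G_0]$. This martingale has constant $L^2$ norm, so it is constant. There are two consequences. A hidden mode satisfies $E[W|\G_\infty]=0$. Also, $W-E[W|\G_0]$ is neutral whenever $W$ is. So there is no hidden mode exactly when every neutral mode is a function of the past measurements. This is the analogue of requiring every mode on the unit circle to be observable.
\end{remark}

\subsection{Necessary and sufficient conditions for filter stability}

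In this subsection $\lambda$ is any invariant probability measure, not necessarily ergodic, and nothing else is assumed about $T$ or $G$. The first theorem says that stability is decided, one function at a time, by the indistinguishable priors.

\begin{theorem}\label{reduction}
Let $f$ be bounded and measurable, and write $\pi_j^\lambda(f)=\Phi_j(Y_{[0,j]})$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Err_n^{\mu,\lambda}(f)\to0$ for every $\mu\in\Nul$.
\item[(ii)] $\Err_n^{\mu,\nu}(f)\to0$ for every admissible pair.
\item[(iii)] $\lim_{j}\limsup_{n}E^\mu|\pi_n^\mu(f)-\Phi_j(Y_{[n-j,n]})|=0$ for every $\mu\in\Adm$.
\end{itemize}
\end{theorem}

Statement (iii) says that a fixed filter with a finite window is asymptotically nearly optimal. Statement (i) is trivially true when $\Nul=\{\lambda\}$, which gives the following.

\begin{corollary}\label{obsStable}
If the POMP is $\lambda$-observable, then for every admissible pair the filters merge in expectation on every bounded measurable function.
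\end{corollary}

The second theorem identifies the obstruction to stability.

\begin{theorem}\label{hautus}
Let $f$ be bounded and measurable. The steady-state filter is stable on average for $f$ if and only if
\[
E[f(X_0)W|\G_1]=0\quad\text{for every hidden mode }W.
\]
In that case the filters also merge on average on $f$ for every admissible pair. In particular, the steady-state filter is stable on average for all $f\in C_b(\X)$ if and only if there is no hidden mode.
\end{theorem}

\begin{remark}
Suppose the measurements are constant and the signal is an invertible measure preserving map. Then (i) of Theorem \ref{reduction}, for all $f$, is the definition of mixing. Theorem \ref{hautus} becomes the Koopman--von Neumann characterization of weak mixing by eigenfunctions. Since weak mixing does not imply mixing, the words ``on average'' cannot be deleted from Theorem \ref{hautus} in general.
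\end{remark}

\subsection{Relations between various criteria for filter stability}

The continuity of the channel is used in \cite{MY} to pass from the predictor to the filter. For admissible pairs this passage needs no hypothesis.

\begin{theorem}\label{predFilt}
Suppose that the predictors merge weakly in expectation for all pairs $(\mu,\lambda)$ with $\mu\in\Nul$, or that the filters do. Then, for every admissible pair, both merge in expectation on every bounded measurable function.
\end{theorem}

When the signal has enough noise, the criteria coincide.

\begin{theorem}\label{tv}
Let the POMP be dominated, and let $\sing(T^\ell(\cdot|x))\to0$ as $\ell\to\infty$ for $\lambda$-a.e.\ $x$. The following are equivalent.
\begin{itemize}
\item[(i)] There is no hidden mode.
\item[(ii)] The filters merge weakly in expectation for every admissible pair.
\item[(iii)] $\|\pi_n^\mu-\pi_n^\nu\|_{TV}\to0$ $P^\mu$ a.s.\ for every admissible pair.
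\end{itemize}
\end{theorem}

The hypotheses hold if $T$ is dominated, whatever the channel. They also hold if $T$ is positive Harris recurrent and $G$ is dominated, and then every pair satisfying (\ref{AC}) is admissible. Both claims are checked in the Appendix. The likelihood may vanish and may be discontinuous, so quantizers are covered. If the relative entropy $D(\mu\|\nu)$ is finite, (iii) also gives merging in relative entropy by \cite[Theorem II.20]{MY}.

Our last result needs no invariant measure.

\begin{assumption}\label{UI}
$T$ is dominated by a probability measure $\phi$, and for each compact $K\subset\X$ we have $\sup_{x\in K}T(B\cap K|x)\to0$ as $\phi(B)\to0$.
\end{assumption}

\begin{theorem}\label{general}
Let the POMP be observable in the sense of (\ref{MYobs}), and let Assumption \ref{UI} hold. Then $\|\pi_n^\mu-\pi_n^\nu\|_{TV}\to0$ $P^\mu$ a.s.\ for all priors satisfying (\ref{AC}).
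\end{theorem}

Assumption \ref{UI} holds if $T$ has a density that is bounded on compact subsets of $\X^2$, with respect to a $\sigma$-finite measure that is finite on compact sets. By Dini's theorem it also holds if $T$ is strong Feller, with $\phi=\sum_{i\ge1}2^{-i}T(\cdot|x_i)$ for a dense sequence $x_i$. To reach total variation from observability, \cite[Theorem II.18]{MY} needs either a bounded equicontinuous family of transition densities, or a continuous transition density together with a bounded, continuous and positive likelihood.

\subsection{Literature review and comparison of results}

The link between observability and filter stability rests on the merging theorem of Blackwell and Dubins \cite{BD}. Chigansky and Liptser \cite{CL} showed that predictions of functions of the form $\int g\,dG$ are always stable. Van Handel \cite{vHobs} proved that injectivity of $\mu\mapsto P^\mu_Y$ implies stability for continuous-time Feller models on compact spaces, with a partial extension to non-compact ones. In \cite{vHunif} he treated unstable signals under a uniform observability condition, and gave a transient example in which injectivity is not enough. In discrete time these arguments yield the predictor. The filter was reached in \cite{vHdisc} for additive noise with a density, and in \cite{MY} for channels continuous in total variation.

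A second mechanism is ergodicity. An absolutely regular signal with a positive likelihood has a stable filter \cite{vHerg}, while a trivial tail sigma field is not sufficient \cite{vHexch}. Without positivity, instability already occurs in a finite example of Blackwell \cite{Bla}. Necessary and sufficient conditions are known for finite signals \cite{vHobs} and for countable ergodic models \cite{CvH}; see \cite{Mehta} for a recent approach to the finite case through duality. A general condition combining the two mechanisms is asked for in \cite[Section 1]{vHdisc} and \cite[Remark 3.8]{vHunif}. Rebeschini and van Handel \cite{RvH} study undominated channels and stress the role of symmetries. They compare a point mass with the stationary prior without assuming (\ref{AC}), and we do not address their conjectures.

Two of our tools come from ergodic theory. The use of weak limits of powers in Theorem \ref{reduction} follows an idea of Foguel \cite{Foguel}. The compact operator in Theorem \ref{hautus} is that of the Furstenberg--Zimmer theory of isometric extensions \cite{Fur,Zim}. That theory conditions on a shift invariant sigma field. A filter conditions on an increasing family of sigma fields, and the additional work is to obtain a mode adapted to it.

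\textbf{Contributions and comparison with the literature.}
\begin{itemize}
\item[i)] [Observability without regularity] For admissible pairs, Corollary \ref{obsStable} removes the continuity of the channel from the main result of \cite{MY}. It also weakens uniform approximation to approximation in $L^1(\lambda)$, and extends the conclusion to measurable functions.
\item[ii)] [Exact conditions] Theorems \ref{reduction}, \ref{hautus} and \ref{tv} are necessary and sufficient on general state spaces, without positivity of a likelihood.
\item[iii)] [Limits] Except for Theorem \ref{general}, our results require an invariant measure, so they do not contain the weak merging theorem of \cite{MY} for arbitrary priors. Some restriction is unavoidable: Section \ref{exCont} shows that for arbitrary priors that theorem is false without its continuity condition. The other counterexamples rule out extensions to null recurrent signals and to stronger modes of convergence. We obtain no rates.
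\end{itemize}

\section{Examples and Counterexamples}\label{examples}

A \emph{sign} is an element of $\{-1,1\}$, and a \emph{fresh} sign is uniform and independent of everything before it. A \emph{geometric} variable $K$ has $\Pr(K\ge k)=2^{-k}$ for $k\ge0$.

\subsection{Observable channels and hidden modes}

Let $Y_n=h(X_n)+Z_n$, where $h:\X\to\mathbb R^d$ is Borel and injective, and the characteristic function of the i.i.d.\ noise is non-zero on a dense set. The law of $Y_0$ determines that of $h(X_0)$, and hence that of $X_0$. So Corollary \ref{obsStable} applies to every signal with an invariant measure. The noise need not have a density. One instance is the channel $Y_n=X_n\pm1$ of \cite[Section III-D]{MY}, which is not continuous in total variation.

In Blackwell's example, $X_n=(\xi_{n-1},\xi_n)$ for fresh signs $\xi_n$, and $Y_n=\xi_{n-1}\xi_n$. Here $W=\xi_{-1}$ is a hidden mode with $O=Y_0$. By Theorem \ref{hautus}, every steady-state filter that is unstable on average contains a matrix version of this example.

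\subsection{Continuity cannot be removed for arbitrary priors}\label{exCont}

Let $\X\subset\mathbb R^2$ be the compact set of points $(u,b/k)$ and $(u,0)$, where $u,b$ are signs and $k\ge1$. With a fresh sign $u'$, the signal moves by
\[
(u,b/k)\mapsto(u',ubu'/(k+1)),\qquad (u,0)\mapsto(u',0).
\]
This kernel is Feller, and $\mu T^n$ converges weakly to the same invariant measure for every $\mu$. A measurement is a family of signs $y_0,y_1,\dots$, together with a sign $y_x$ for each isolated state $x$. Its likelihood with respect to the uniform product measure is
\[
1+\tfrac14(uy_0+by_k+2^{-k}y_x)\ \text{ at }x=(u,b/k),\qquad 1+\tfrac14uy_0\ \text{ at }(u,0).
\]
The likelihood lies in $[1/4,7/4]$. Since $y_k\to0$ weakly in $L^2$, the map $x\mapsto G(B|x)$ is continuous for every Borel set $B$. Integrating $y_0$ and $y_x$ against the channel gives non-zero multiples of $u$ and of $1_{\{x\}}$. With the constants these span a dense subspace of $C(\X)$, so the POMP is one step observable.

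For a sign $\theta$, let $\mu^\theta$ be the law of $(u,\theta u)$ with $u$ uniform. Then $X_n=(u_n,\theta u_n/(n+1))$ with fresh $u_n$. The $Y_n$ are independent with densities $1+O(2^{-n})$, so the two measurement laws have a likelihood ratio bounded above and below. Bayes' formula gives
\[
\pi_n^{\mu^\theta}(u)=\tfrac14(y_0+\theta y_{n+1})+O(2^{-n}),\qquad y=Y_n .
\]
The two estimates of the continuous function $u$ differ in absolute value by $1/2+o(1)$ on every path. Now take $\mu=\mu^{+}$ and $\nu=(\mu^++\mu^-)/2$, so that $\mu\ll\nu$. Then $\pi_n^\nu$ is a mixture of the two filters with weights bounded away from zero, and $\liminf_n\Err_n^{\mu,\nu}(u)>0$.

\subsection{A null recurrent signal}

Let $R$ be a renewal set containing $0$ whose gaps $\tau$ satisfy $E[s^\tau]=1-(1-s)^{1/4}$. Then $p_n=\Pr(n\in R)$ is of order $n^{-3/4}$. Put $p_n=0$ for $n<0$. The state is $(\theta,k,\xi)$, with signs $\theta,\xi$ and $k\ge0$. The next state has $\theta'=\theta\xi$ and a fresh $\xi'$, with $k'=k-1$ if $k>0$ and $k'=\tau-1$ otherwise. This chain is irreducible and null recurrent. The measurement is $(\xi,y,y')$, where the signs $(y,y')$ have probability
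\[
\tfrac14\big(1+\epsilon1_{\{k=0\}}(y+\theta y')\big).
\]
Put $\tilde y_n=y_n'\xi_0\cdots\xi_{n-1}$. From the initial state $(\theta,k,\xi)$, the means of $y_n$ and $\tilde y_n$ are $\epsilon p_{n-k}$ and $\epsilon\theta p_{n-k}$. These relations are triangular and $\xi_0$ is observed, so $\mu\mapsto P^\mu_Y$ is injective.

Let $\mu^\pm$ have $\theta=\pm1$, $k=0$ and $\xi$ uniform. We use the second moment argument of Harris and Keane \cite{HK}. Relative to i.i.d.\ uniform measurements, $Y_{[0,n]}$ has density
\[
Z_n^\pm=E_R\prod_{t\in R,\,t\le n}\big(1+\epsilon(y_t\pm\tilde y_t)\big).
\]
If $R'$ is an independent copy of $R$, then $|R\cap R'|$ has a geometric tail, because $\sum p_n^2<\infty$. The second moment of $Z_n^\pm$ is at most $E[(1+2\epsilon^2)^{|R\cap R'|}]$, which is finite for small $\epsilon$. The mean of $Z_n^+Z_n^-$ is $1$. So the limits $Z^\pm$ exist in $L^2$, and $Z^+Z^->0$ with positive probability. For $\mu=\mu^+$ and $\nu=(\mu^++\mu^-)/2$,
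\[
\Err_n^{\mu,\nu}(\theta)\to E^\mu\big[2Z^-/(Z^++Z^-)\big]>0 .
\]
Thus injectivity, which implies stability for all positive recurrent countable chains, does not do so for null recurrent ones.

\subsection{Almost sure weak merging can fail in Corollary \ref{obsStable}}

The state is $(a,u,x,z)$, where $a$ is a $2$-adic integer, $u$ is a sign, $x=(x_1,x_2,\dots)$ is a sequence of signs and $z\in\{-1,0,1\}^{\mathbb N}$. To make a transition, draw a geometric $K$. Set $a'=a+1$ and $z'=(x_1,\dots,x_K,0,0,\dots)$. Let $u'$ and $x'_1,\dots,x'_{2K+1}$ be fresh, and let $x'_i=x_{i-1}$ for $i>2K+1$. So the first $2K$ signs of $x$ are discarded, and the first $K$ are recorded in $z'$. There is an invariant product measure $\lambda$ under which $a,u,x$ are uniform.

The measurement consists of $a$, $z$, a fair coin, and one more item. On heads the item is $u$. On tails it is the list of products $ux_i$ over the \emph{window} $2^j<i\le2^{j+1}$, where $2^j$ is the largest power of two dividing $a$. The window is empty if $a=0$. With probability $2^{-k-1}$, whatever the state, the first coin is heads and $K\ge k$. Then $(Y_0,Y_1)$ displays $(a,u,z,x_1,\dots,x_k)$. Hence (\ref{MYobs}) holds.

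Follow each sign as it moves along $x$, and join two signs by an edge when their product is measured. Under $\lambda$, a connected component is uniform up to a common sign change, given the measurements, unless one of its members has been displayed. A displayed $u$ is an isolated vertex.

Give position $i$ at time $n$ the label $a_n-i$, which stays fixed as a sign moves. The labels in a window form a dyadic interval, so any two windows are nested or disjoint. At any time, therefore, the labels in a non-trivial component lie in a single window. The positions of its surviving members then differ by a factor less than two. So when one member is recorded in $z$, all of them are discarded, and the component never grows again.

Tag the initial sign $x_1$, and let $\mu$ be $\lambda$ conditioned on $x_1=1$. Let $K_n$ govern the step from $n$ to $n+1$. With positive probability $2K_n\le n$ for all $n$. On this event the tagged sign is never discarded, so its component never contains a displayed sign. It lies in a window of length $2^j$, at some time in $[2^j,2^{j+1})$, whenever binary digit $j$ of $a_0-1$ equals one. Almost surely this happens, with the coin showing tails, infinitely often. At all these times $|\pi_n^\mu(u)|=1$ and $\pi_n^\lambda(u)=0$.

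\subsection{Domination cannot be removed from Theorem \ref{tv}}

Let $\xi_n=(\xi_n^1,\xi_n^2,\dots)$ consist of fresh signs, and let $X_n=(\xi_{n-1},\xi_n)$. Then $T^2(\cdot|x)=\lambda$ for all $x$. Let $Y_n$ show all the products $\xi_{n-1}^i\xi_n^{i+1}$, and the first $K_n$ coordinates of $\xi_{n-1}$ and $\xi_n$, for independent geometric $K_n$. This POMP is one step observable, so Theorem \ref{tv}(ii) holds. Let $\mu$ be $\lambda$ conditioned on $\xi_0^1=1$. With positive probability, $K_0=0$ and $K_n<n$ for all $n\ge1$. On that event $\xi_n^{n+1}$ is known under $\pi_n^\mu$ and uniform under $\pi_n^\lambda$, so $\|\pi_n^\mu-\pi_n^\lambda\|_{TV}\ge1$ for all $n$.

\section{Proofs}\label{proofs}

Let $S_n$ be the set of $\FY_{0,n}$-measurable variables bounded by one, and put
\[
[Z]_n=E\big|E[Z|\FY_{0,n}]\big|=\sup_{s\in S_n}E[sZ].
\]
For a bounded random variable $F$, put $\bar F=F-E[F|\G_1]$ and $F_j=E[F|\FY_{-j,0}]$, choosing a Borel version with $|F_j|\le\|F\|_\infty$. By martingale convergence, $F_j\to F-\bar F$ in $L^2(P)$. If $F$ is local, we define $\pi_n^\mu[F]=E^\mu[U^nF|\FY_{0,n}]$ for large $n$. The choices $F=f(X_0)$ and $F=f(X_1)$ give the filter and the predictor.

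\subsection{Indistinguishable Priors: Proof of Theorem \ref{reduction}}

We first show how to pass from the stationary measure to priors in $\Adm$. Let $\Lim_na_n$ denote either $\limsup_na_n$ or $\limsup_NN^{-1}\sum_{n<N}a_n$.

\begin{lemma}\label{transfer}
Let $\mu\in\Adm$.
\begin{itemize}
\item[(i)] If $B_j$ are uniformly bounded local variables with $E|B_j|\to0$, then $\lim_j\limsup_nE^\mu|U^nB_j|=0$.
\item[(ii)] Let $F$ be bounded and local, with $\Lim_n[ZU^n\bar F]_n=0$ for all $Z\in L^1(P)$. Then
\begin{equation}\label{window}
\lim_j\Lim_nE^\mu\big|\pi_n^\mu[F]-U^nF_j\big|=0 .
\end{equation}
Moreover, $\Lim_nE^\mu|\pi_n^\mu[F]-\pi_n^\nu[F]|=0$ if $(\mu,\nu)$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $k$ with $E^\mu[\sing(\pi_{k-}^\mu)]<\epsilon$. Given $Y_{[0,k-1]}=y$, the process from time $k$ on is the POMP with prior $\pi^\mu_{k-}$. Write this prior as $\zeta_y\lambda$ plus a singular part, with $\zeta$ jointly measurable. The singular part contributes at most a constant times $\epsilon$ to the expectations below, uniformly in $j$ and $n$.

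If $|B_j|\le C$, then for all $n$,
\[
E[\zeta_y(X_0)|U^nB_j|]\le\omega_j(y):=\inf_{c\in\mathbb Z_+}\big\{cE|B_j|+C\lambda((\zeta_y-c)^+)\big\}.
\]
We have $\omega_j\le C$ and $\omega_j(y)\to0$. Dominated convergence in $y$ proves (i).

The expectation in (\ref{window}) equals $\sup_{s\in S_n}E^\mu[sU^n(F-F_j)]$. For fixed $y$, the contribution of $\zeta_y\lambda$ is at most
\[
[\zeta_y(X_0)U^{n-k}\bar F]_{n-k}+\omega_j(y),
\]
where $\omega_j$ is now formed with $B_j=F-\bar F-F_j$. The bound by $\omega_j$ did not use locality. Dominated convergence gives (\ref{window}).

Finally, if $(\mu,\nu)$ is admissible, (\ref{window}) also holds for $\nu$. By (\ref{AC}), for each $\epsilon>0$ there is a $c$ with $E^\mu[\xi]\le cE^\nu[\xi]+\epsilon$ for all $\FY_{0,\infty}$-measurable $0\le\xi\le1$. So $E^\nu$ may be replaced by $E^\mu$ in that statement, and the triangle inequality finishes the proof.
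\end{proof}

Fix a bounded $F$. Call $V$ a \emph{limit point} if $s_kU^{n_k}\bar F\to V$ weakly in $L^2(P)$ for some $n_k\to\infty$ and $s_k\in S_{n_k}$. Let $H=H(F)$ be the closed linear span of the limit points. Let $M$ be the closed linear span of the products $bV$ with $b\in L^\infty(\G_\infty)$ and $V\in H$. By weak compactness and the density of $L^2$ in $L^1$,
\begin{equation}\label{Hzero}
H(F)=\{0\}\quad\Longrightarrow\quad[ZU^n\bar F]_n\to0\ \text{ for all }Z\in L^1(P).
\end{equation}

\begin{lemma}\label{limits}
\begin{itemize}
\item[(i)] $H\subset L^2(\F_{0,\infty})$, and $H$ is stable under multiplication by $L^\infty(\FY_{0,\infty})$. Also, $M\perp L^2(\G_\infty)$.
\item[(ii)] $UM=M$.
\item[(iii)] Let $V\ne0$ be a limit point, and let $w$ be a weak subsequential limit of $U^{-n_k}(s_kV)$. Then $w$ is a bounded non-zero element of $M$. It is measurable with respect to both $\G_1\vee\sigma(X_0)$ and $\G_1\vee\sigma(X_1)$.
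\end{itemize}
\end{lemma}

\begin{proof}
(i) If $F'$ is local, then $s_kU^{n_k}F'$ is $\F_{0,\infty}$-measurable for large $k$. Approximating $\bar F$ in $L^2$ by such $F'$ gives the inclusion. Multiplication by an element of some $S_j$ maps limit points to limit points, and bounded approximation gives the second claim. Since $E[U^n\bar F|\G_{n+1}]=0$, every limit point is orthogonal to every $L^2(\G_j)$. Hence $E[V|\G_\infty]=0$ for $V\in H$, which gives the third claim.

(ii) As $US_n\subset S_{n+1}$, we have $UH\subset H$ and $UM\subset M$. Let $Q$ be the orthogonal projection onto the closure of the increasing union $\bigcup_{n\ge0}U^{-n}M$. It commutes with $U$ and with multiplication by $L^\infty(\G_\infty)$. So a limit point $V=QV$ is also the weak limit of $s_kU^{n_k}Q\bar F$. Now
\[
\operatorname{dist}(U^nQ\bar F,UM)=\operatorname{dist}(Q\bar F,U^{1-n}M)\to0 ,
\]
and $UM$ is a closed subspace stable under multiplication by $L^\infty(\G_\infty)$. Therefore $V\in UM$, and so $M\subset UM$.

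(iii) The variable $w$ is bounded because $V$ is, and it lies in $M$ by (ii). It is non-zero since
\[
E[w\bar F]=\lim_kE[Vs_kU^{n_k}\bar F]=E[V^2]>0 .
\]
The variables $U^{-n_k}s_k$ are $\G_1$-measurable. Approximating $V$ by local variables therefore shows that $w$ is $\F_{-\infty,0}$-measurable. On the other hand, $w\in UM\subset L^2(\G_1\vee\F_{1,\infty})$ by (i). For $i=0$ and for $i=1$, the fields $\F_{-\infty,0}$ and $\F_{1,\infty}$ are conditionally independent given $X_i$. Hence
\[
w=E[w|\G_1\vee\sigma(X_i)\vee\F_{1,\infty}]=E[w|\G_1\vee\sigma(X_i)].\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{reduction}}]
We prove the theorem with $\pi_n[F]$ in place of $\pi_n(f)$, for any bounded local $F$. The implication (iii)$\Rightarrow$(ii) is the last paragraph of the proof of Lemma \ref{transfer}, and (ii)$\Rightarrow$(i) is trivial. Assume (i). By (\ref{Hzero}) and Lemma \ref{transfer}, it suffices to show that $H=\{0\}$.

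Let $\psi$ satisfy (\ref{null}) and $|\psi|\le1$, and put $\mu=(1+\psi)\lambda$. Bayes' formula gives
\[
\pi_n^\mu[F]-\pi_n^\lambda[F]=E[\psi(X_0)U^nF|\FY_{0,n}],
\]
so $[\psi(X_0)U^nF]_n\to0$ by (i). Also $[\psi(X_0)U^nF_j]_n=0$ for $n\ge j$, by (\ref{null}). Letting $j\to\infty$ gives $[\psi(X_0)U^n\bar F]_n\to0$. Thus
\begin{equation}\label{perp}
\psi(X_0)\perp H\quad\text{for every bounded $\psi$ satisfying (\ref{null}).}
\end{equation}

Suppose $H\ne\{0\}$. Take $w$ from Lemma \ref{limits}(iii) and put $w'=U^{-1}w$. It is a bounded non-zero element of $M$, measurable with respect to $\G_0\vee\sigma(X_0)$. For $a\in L^\infty(\G_0)$, define $\psi_a(X_0)=E[aw'|X_0]$. By the Markov property,
\[
E[aw'Z]=E[\psi_a(X_0)Z]\qquad\text{for all }Z\in L^2(\F_{0,\infty}).
\]
For $Z\in L^2(\FY_{0,\infty})$ the left side vanishes, because $M\perp L^2(\G_\infty)$. So $\psi_a$ satisfies (\ref{null}).

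Next take $Z=bV$ with $b\in L^\infty(\FY_{0,\infty})$ and $V\in H$. Then $Z\in H$, and (\ref{perp}) gives $E[ab\,w'V]=0$. Since $\G_\infty=\G_0\vee\FY_{0,\infty}$, this means $E[w'V|\G_\infty]=0$ for all $V\in H$. Thus $w'\perp M$, which contradicts $0\ne w'\in M$.
\end{proof}

\subsection{Hidden Modes: Proof of Theorem \ref{hautus}}

\begin{lemma}\label{spectral}
Let $F$ be bounded, with $E[FW|\G_1]=0$ for every hidden mode $W$. Then
\begin{equation}\label{cesaro}
\frac1N\sum_{n<N}E\big|E[ZU^n\bar F|\G_{n+1}]\big|\to0\qquad\text{for all }Z\in L^1(P).
\end{equation}
\end{lemma}

\begin{proof}
We suppose that (\ref{cesaro}) fails and construct a hidden mode with $E[FW|\G_1]\ne0$. Write $\langle A,B\rangle_m=E[AB|\G_m]$.

\emph{Step 1: an operator of finite conditional trace.} We may take $Z$ bounded. The variable $E[Z|\G_\infty]$ satisfies (\ref{cesaro}), being an $L^1$ limit of $\G_j$-measurable variables. So (\ref{cesaro}) fails for some $V$ with $|V|\le1$ and $E[V|\G_\infty]=0$. With $v_n=U^{-n}V$, the $n$th term of the sum is $E|\langle v_n,F\rangle_1|$. Define positive contractions of $L^2(P)$ by
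\[
K_m^NZ=\frac1N\sum_{n<N}\langle Z,v_n\rangle_m\,v_n,\qquad m=0,1.
\]
By the Cauchy--Schwarz inequality and weak compactness, there is a subsequence of $N$ along which $E[FK_1^NF]$ has a positive limit and $K_0^N\to K_0$ in the weak operator topology. Since $\|K_1^N-UK_0^NU^{-1}\|\le2/N$, also $K_1^N\to K_1=UK_0U^{-1}$. We write $\Av a_n$ for the limit of $N^{-1}\sum_{n<N}a_n$ along this subsequence.

The operator $K_0$ commutes with multiplication by $L^\infty(\G_0)$. It therefore acts separately on each fibre $L^2(P(\cdot|\G_0))$ \cite[Part II]{Dix}. If $Z_1,\dots,Z_l$ are conditionally orthogonal given $\G_0$, with conditional norms at most one, Bessel's inequality gives $\sum_i\langle Z_i,K_0^NZ_i\rangle_0\le1$. This passes to the limit, so $K_0$ has trace at most one on almost every fibre. A measurable field of positive compact operators can be diagonalized measurably (see \cite[Chapter 6]{Fur}). We obtain $\G_0$-measurable $\kappa_1\ge\kappa_2\ge\dots\ge0$ with $\sum\kappa_i\le1$, and $e_i\in L^2(P)$, such that
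\[
K_0Z=\sum_i\kappa_i\langle Z,e_i\rangle_0\,e_i,\qquad\langle e_i,e_j\rangle_0=\delta_{ij}1_{\{\kappa_i>0\}}.
\]
From $|K_0^Ne_i|\le1$ we get $\kappa_i|e_i|\le1$. On the fibres over $\G_1$, the operator $K_1$ has eigenvalues $U\kappa_i$ and eigenvectors $Ue_i$.

As $E[FK_1F]>0$, we can fix $t>0$ such that almost surely no $\kappa_i$ equals $t$, and
\begin{equation}\label{seen}
P\big(U\kappa_j>t,\ \langle F,Ue_j\rangle_1\ne0\big)>0\quad\text{for some }j.
\end{equation}
Let $r\le1/t$ be the number of $\kappa_i$ exceeding $t$. Let $e$ be the column vector $(e_1,\dots,e_r)^\top$, which is bounded.

\emph{Step 2: the top eigenspace is invariant.} Apply the Gram--Schmidt procedure to $e_1,\dots,e_r$ conditionally on $\G_1$. This gives conditionally orthonormal $e'_1,\dots,e'_{r'}$, with $r'\le r$. The formulas
\[
\Pi Z=\sum_{i\le r}\langle Z,e_i\rangle_0\,e_i,\qquad\Pi'Z=\sum_{i\le r'}\langle Z,e_i'\rangle_1\,e_i'
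\]
define orthogonal projections of $L^2(P)$, and the range of $\Pi$ is contained in that of $\Pi'$.

Let $K$ be a positive compact operator for which $t$ is not an eigenvalue, and let $p$ be an orthogonal projection of finite rank. Expanding in an eigenbasis gives $\operatorname{tr}(p(K-t))\le\operatorname{tr}((K-t)^+)$, with equality only if $p$ is the spectral projection for $(t,\infty)$. Applying this to $K_1$ on each fibre, we find
\begin{align*}
E\sum_i(\kappa_i-t)^+&=\Av\|\Pi v_n\|_2^2-tE[r]\ \le\ \Av\|\Pi'v_n\|_2^2-tE[r']\\
&=E\sum_{i\le r'}\langle e_i',(K_1-t)e_i'\rangle_1\ \le\ E\sum_i(U\kappa_i-t)^+ .
\end{align*}
The two ends are equal by stationarity. Equality in the first inequality gives $r'=r$ and
\begin{equation}\label{sameProj}
\Av\|\Pi'v_n-\Pi v_n\|_2^2=0 .
\end{equation}
Equality in the second shows that the entries of $e$ and of $Ue$ span the same subspace of almost every fibre over $\G_1$. Hence $Ur=r$, and $Ue=Ae$ for an invertible $\G_1$-measurable $r\times r$ matrix $A$.

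\emph{Step 3: $A$ is orthogonal.} Put $\Lambda=\operatorname{diag}(\kappa_1,\dots,\kappa_r)$ and $\Gamma=\langle e,e^\top\rangle_1=A^{-1}A^{-\top}$. We compute $\langle e,K_1e^\top\rangle_1$ in two ways. Since $Ue$ consists of eigenvectors of $K_1$, it equals $A^{-1}(U\Lambda)A^{-\top}$.

It is also the weak limit of the averages of $\langle e,v_n\rangle_1\langle v_n,e^\top\rangle_1$. We have $\langle e,v_n\rangle_1=\langle e,\Pi'v_n\rangle_1$. By (\ref{sameProj}), this may be replaced in the averages by $\langle e,\Pi v_n\rangle_1=\Gamma c_n$, where $c_n=\langle e,v_n\rangle_0$. The averages of $c_nc_n^\top$ converge to $\langle e,K_0e^\top\rangle_0=\Lambda$ weakly in $L^2(\G_0)$, hence weakly in $L^2(P)$. As $\Gamma$ is bounded, the limit is $\Gamma\Lambda\Gamma$.

Equating the two expressions gives $U\Lambda=A^{-\top}\Lambda A^{-1}$. So $U\Lambda$ has the same eigenvalues as the symmetric matrix $\Sigma=\Lambda^{1/2}\Gamma\Lambda^{1/2}$. By stationarity, $E[\operatorname{tr}\Sigma^2]=E[\operatorname{tr}\Lambda^2]$. But $E[\Sigma|\G_0]=\Lambda$, so
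\[
E[\operatorname{tr}(\Sigma-\Lambda)^2]=E[\operatorname{tr}\Sigma^2]-E[\operatorname{tr}\Lambda^2]=0 .
\]
Thus $\Gamma=I$, and $A$ is orthogonal.

\emph{Step 4: the mode.} The events $\{r=d\}$ are shift invariant and belong to $\G_0$. By (\ref{seen}) there is $d\ge1$ such that $W=e1_{\{r=d\}}$ has $\langle F,UW\rangle_1\ne0$. Equation (\ref{mode}) holds with $O=A$ on $\{r=d\}$ and $O=I$ elsewhere. Hence $E[FW|\G_1]\ne0$. The range of $K_0$ is orthogonal to $L^2(\G_0)$, so $E[W|\G_0]=0$.

It remains to check measurability. With $R_n$ as in Remark \ref{modeRem},
\[
W=(U^{-n}R_n)\,U^{-n}W=R_n^\top U^nW,
\]
and $U^{-n}R_n$ is $\G_0$-measurable. Approximate $W$ in $L^2$ by a local vector and take $n$ large. The first expression shows that $W$ is $\F_{-\infty,-1}$-measurable, and the second that it is $\G_0\vee\F_{0,\infty}$-measurable. By the Markov property it is $\G_0\vee\sigma(X_0)$-measurable. So $W$ is a hidden mode.
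\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{hautus}}]
Let $F=f(X_0)$. Given $\G_0$, the process from time $0$ on has law $P^\eta$. Bayes' formula therefore gives
\[
E[\Err_n^{\rho\eta,\eta}(f)]=E\big|E[\rho\,U^n\bar F|\G_{n+1}]\big| .
\]
Sufficiency now follows from Lemma \ref{spectral}. The statement on admissible pairs follows from Lemma \ref{transfer}(ii), because $[ZU^n\bar F]_n\le E|E[ZU^n\bar F|\G_{n+1}]|$.

For necessity, let $W$ be a hidden mode, scaled so that $|W|\le1$, and put $\rho_i=1+W^i$. Since $W=R_n^\top U^nW$ and $E[W|\G_1]=0$, we have for every $n$
\[
\sum_{i=1}^dE[\Err_n^{\rho_i\eta,\eta}(f)]\ge E\big|E[WU^n\bar F|\G_{n+1}]\big|=E\big|E[WF|\G_1]\big| .
\]
Stability on average forces the right side to vanish. Finally, if it vanishes for all $f\in C_b(\X)$, then $W$ is orthogonal to all $af(X_0)$ with $a\in L^\infty(\G_0)$. This gives $W=0$, which is excluded for a hidden mode.
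\end{proof}

\subsection{Predictor and Filter: Proof of Theorem \ref{predFilt}}

\begin{proof}
Let $i=1$ if the hypothesis concerns the predictor, and $i=0$ if it concerns the filter. The proof of Theorem \ref{reduction} shows that $H(f(X_i))=\{0\}$ for all $f\in C_b(\X)$. By (\ref{Hzero}) and Lemma \ref{transfer}, it suffices to prove that $H(F)=\{0\}$ for every bounded $F$.

Otherwise, take $V,s_k,n_k,w$ as in Lemma \ref{limits}(iii). Since $w\ne0$ is $\G_1\vee\sigma(X_i)$-measurable, there are $a=a(Y_{[-j,0]})$ with $|a|\le1$ and $F'=f(X_i)$ with $f\in C_b(\X)$ such that $E[waF']\ne0$. As $w\perp L^2(\G_\infty)$,
\[
E[waF']=E[wa\overline{F'}]=\lim_kE\big[V\,s_k(U^{n_k}a)\,U^{n_k}\overline{F'}\big].
\]
For large $k$ we have $s_kU^{n_k}a\in S_{n_k}$. So the limit is zero by (\ref{Hzero}) applied to $F'$, a contradiction.
\end{proof}

\subsection{Merging in Total Variation: Proof of Theorem \ref{tv}}

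In this subsection and the next, $(\mu,\nu)$ satisfies (\ref{AC}), and $\gamma=(\mu+\nu)/2$. Put
\[
\varrho=\frac{d\mu}{d\gamma}(X_0)\in[0,2],\qquad q_n=E^\gamma[\varrho|\FY_{0,n}],\qquad\Delta_n=E^\gamma[\varrho|\FY_{0,\infty}\vee\F_{n,\infty}]-q_{n-1}.
\]
By the Markov property, $\Delta_n=\Delta_n(Y_{[0,n-1]},X_n)$ for a Borel function bounded by $2$. By forward and reverse martingale convergence, $\Delta_n\to\Delta$ almost surely and in $L^2(P^\gamma)$. By Lemma \ref{tail} in the Appendix, almost sure merging in total variation follows once $\Delta=0$.

\begin{proof}[\textbf{Proof of Theorem \ref{tv}}]
Clearly (iii) implies (ii). Assume (ii). The mean of $\eta$ is $\lambda$. So almost surely every prior $\alpha\ll\eta$ satisfies
\[
\sing(\alpha T^\ell)\le\int\sing(T^\ell(\cdot|x))\,\alpha(dx)\to0 .
\]
By Lemma \ref{admissible}(i), the pair $(\rho\eta,\eta)$ is almost surely admissible. Dominated convergence and Theorem \ref{hautus} give (i).

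Assume (i), and let $(\mu,\nu)$ be admissible. By Lemmas \ref{spectral} and \ref{transfer}, the averaged form of (\ref{window}) holds for every bounded local $F$, under both $\mu$ and $\nu$.

Let $J_\ell(x,y;\cdot)$ be a jointly measurable version of $P^x(X_\ell\in\cdot\,|Y_{[0,\ell-1]}=y)$, viewed as a function of $(X_0,Y_{[0,\ell-1]})$. By Lemma \ref{admissible}(i) and the hypothesis, $E[\sing(J_\ell)]\to0$. Since $L^1(\lambda)$ is separable, there are finitely valued functions
\[
J_\ell'=\sum_i1_{A_i}(X_0,Y_{[0,\ell-1]})\,\alpha_i
\]
with disjoint $A_i$ and subprobability measures $\alpha_i$, such that $E\|J_\ell-J_\ell'\|_{TV}\to0$. Given $\epsilon>0$, Lemma \ref{transfer}(i) lets us fix $\ell$ with $\limsup_nE^\gamma[U^n\|J_\ell-J'_\ell\|_{TV}]<\epsilon$.

Under $P^\gamma$, the conditional law of $X_{n+\ell}$ given $(X_n,Y_{[0,n+\ell-1]})$ is $U^nJ_\ell$. Hence, for large $n$,
\[
E^\gamma[\Delta_n\Delta_{n+\ell}]\le4\epsilon+\sum_iE^\gamma[\Delta_ns_{n,i}U^n1_{A_i}],\qquad s_{n,i}=\int\Delta_{n+\ell}(Y_{[0,n+\ell-1]},x)\,\alpha_i(dx).
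\]
Here $s_{n,i}\in2S_{n+\ell-1}$. By the definition of $\Delta_n$, the $i$th term equals
\[
E^\mu[s_{n,i}U^n1_{A_i}]-E^\gamma[q_{n-1}s_{n,i}U^n1_{A_i}].
\]
Apply (\ref{window}) to $F=U^{1-\ell}1_{A_i}$. It allows us to replace $U^n1_{A_i}$ by $U^{n+\ell-1}F_j$ in both expectations, with an error whose upper Ces\`aro limit tends to zero as $j\to\infty$. After this replacement the term is
\[
E^\gamma\big[(q_{n+\ell-1}-q_{n-1})\,s_{n,i}\,U^{n+\ell-1}F_j\big],
\]
which tends to zero as $n\to\infty$. Averaging over $n$ gives $E^\gamma[\Delta^2]\le4\epsilon$. So $\Delta=0$, and (iii) follows.
\end{proof}

\subsection{General Signals: Proof of Theorem \ref{general}}

\begin{proof}
Consider the random signed measures
\[
\sigma_n=E^\gamma[\Delta_n1_{\{X_n\in\cdot\}}|\FY_{0,n-1}]=\Delta_n\,\pi^\gamma_{n-}.
\]
Since $E^\gamma[\Delta_n|\FY_{0,\infty}]=q_\infty-q_{n-1}$, we have
\[
\Big\|\int P^x_Y\,\sigma_n(dx)\Big\|_{TV}=E^\gamma\big[|q_\infty-q_{n-1}|\,\big|\,\FY_{0,n-1}\big]\to0\quad\text{a.s.}
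\]
This is the Blackwell--Dubins theorem. By (\ref{MYobs}), outside a single null set, $\sigma_n(f)\to0$ for every $f\in C_b(\X)$. As in \cite{MY}, we now use that a weakly convergent sequence of signed measures on a Polish space has uniformly tight total variations \cite[Theorem 8.6.2]{Bog}.

The mean measures $\tau_n=E^\gamma|\sigma_n|=E^\gamma[|\Delta_n|1_{\{X_n\in\cdot\}}]$ are then uniformly tight too. Indeed, let $B_{k,l}$ be the union of the closed balls of radius $1/k$, in a complete metric, around the first $l$ points of a dense sequence. As $l\to\infty$, $\sup_n|\sigma_n|(B_{k,l}^c)\to0$ almost surely, and hence in mean. So, given $\epsilon>0$, a suitable $K=\bigcap_kB_{k,l_k}$ is compact and has $\tau_n(K^c)<\epsilon$ for all $n$.

By Lusin's theorem and Assumption \ref{UI}, there is a compact $C\subset K$ on which $x\mapsto T(\cdot|x)\in L^1(\phi)$ is continuous, and such that $T(K\setminus C|x)\le\epsilon$ for $x\in K$. Then
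\[
\tau_n(K\setminus C)\le E^\gamma\big[|\Delta_{n-1}|\,T(K\setminus C|X_{n-1})\big]+o(1)\le3\epsilon+o(1).
\]
Put $\sigma'_{n+1}=E^\gamma[\Delta_n1_C(X_n)T(\cdot|X_n)|\FY_{0,n}]$. It follows that
\[
E^\gamma\|\sigma_{n+1}-\sigma'_{n+1}\|_{TV}\le E^\gamma|\Delta_{n+1}-\Delta_n|+\tau_n(C^c)\le4\epsilon+o(1).
\]
All the $\sigma'_{n+1}$ lie in the closed convex hull of $\{0\}\cup\{cT(\cdot|x):x\in C,\ |c|\le2\}$, which is compact in norm. Using a finite net, choose $h_1,\dots,h_m\in C_b(\X)$, bounded by one, with $\|\alpha\|_{TV}\le\epsilon+\max_i|\alpha(h_i)|$ on this set. Then
\[
E^\gamma|\Delta_{n+1}|=E^\gamma\|\sigma_{n+1}\|_{TV}\le9\epsilon+E^\gamma\max_i|\sigma_{n+1}(h_i)|+o(1)=9\epsilon+o(1).
\]
Hence $\Delta=0$, and Lemma \ref{tail} applies.
\end{proof}

\section{Conclusion}

For a signal with an invariant probability measure, stability of the filter for admissible pairs is decided by the priors that the measurements cannot distinguish. Observability therefore suffices, with no regularity of the kernels. Hidden modes are the only obstruction to stability on average of the steady-state filter. For dominated positive Harris models they are also the only obstruction to stability in total variation.

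\section{Appendix. Supporting Results}

\begin{proof}[\textbf{Proof of Lemma \ref{admissible}}]
(i) Let $k\ge1$. We claim that $\pi^\mu_{k-}\ll\mu T^k$ almost surely. If $G$ is dominated by $\chi$, the law of $(Y_{[0,k-1]},X_k)$ is absolutely continuous with respect to $\chi^{\otimes k}\otimes\mu T^k$, which gives the claim. If $T$ is dominated by $\phi$, then $\pi_{k-}^\mu\ll\phi$. A random probability measure dominated by $\phi$ is almost surely dominated by its own mean, since its density vanishes almost everywhere on the set where the mean density does. The claim follows.

Now let $B$ be a $\lambda$-null set carrying the singular part of $\mu T^k$. By the claim, $\sing(\pi_{k-}^\mu)=\pi_{k-}^\mu(B)$, whose mean is $\sing(\mu T^k)$.

(ii) By the Vitali--Hahn--Saks theorem, the setwise limit $\lambda_\mu$ of the averages is a probability measure. The convergence extends to bounded measurable functions. Hence $\lambda_\mu$ is invariant, and the averages converge weakly in $L^1(\sum_k2^{-k}\mu T^k)$. By Mazur's lemma, convex combinations of the $\mu T^k$ converge to $\lambda_\mu$ in total variation. Put $\lambda=(\lambda_\mu+\lambda_\nu)/2$. The functional $\sing$ is affine and continuous in total variation, and it vanishes at $\lambda_\mu$. So $\inf_k\sing(\mu T^k)=0$, and (i) gives $\mu\in\Adm$. The same holds for $\nu$.

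(iii) By the law of large numbers for positive Harris chains \cite[Chapter 17]{MT}, the averages in (ii) converge to $\lambda(B)$ for every prior.
\end{proof}

These arguments also verify the hypothesis of Theorem \ref{tv} in the two cases listed after it. The sequence $\sing(T^\ell(\cdot|x))$ is non-increasing because $\lambda$ is invariant. For a positive Harris chain its infimum is zero by the proof of (ii) and (iii). If $T$ is dominated, the random measure $T(\cdot|X_0)$ is $P$ a.s.\ dominated by its mean $\lambda$.

The last lemma is known; see \cite[Section 4]{vHdisc}. We include the short argument to show that it needs no domination.

\begin{lemma}\label{tail}
If (\ref{AC}) holds and $\Delta=0$, then $\|\pi_n^\mu-\pi_n^\nu\|_{TV}\to0$ $P^\mu$ a.s.
\end{lemma}

\begin{proof}
By the Markov property, $E^\gamma[\varrho|\FY_{0,n}\vee\sigma(X_n)]=\Delta_n+q_{n-1}$. The density of $P^\nu$ with respect to $P^\gamma$ is $2-\varrho$. So Bayes' formula gives
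\[
q_n\|\pi_n^\mu-\pi_n^\gamma\|_{TV}=(2-q_n)\|\pi_n^\nu-\pi_n^\gamma\|_{TV}=E^\gamma\big[|\Delta_n+q_{n-1}-q_n|\,\big|\,\FY_{0,n}\big].
\]
If uniformly bounded variables tend to zero almost surely, so do their conditional expectations along an increasing filtration \cite[Theorem 2]{BD}. Hence the right side tends to zero $P^\gamma$ a.s. Finally, $q_\infty>0$ $P^\mu$ a.s., while $q_\infty<2$ $P^\nu$ a.s., and therefore $P^\mu$ a.s.\ by (\ref{AC}).
\end{proof}

\end{document}
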